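\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title[Brill-Noether loci on irregular surfaces]{Brill-Noether loci for nef and big line bundles on irregular surfaces}
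\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a surface of maximal Albanese dimension and irregularity $q$, let $L$ be a nef and big line bundle on $S$, and let $\rho(L,r)$ be the Brill-Noether number of Mendes Lopes, Pardini and Pirola. We prove that if $\rho(L,r)\ge 1$, then the locus $W^r(L,S)$ of the $\eta\in\Pic^0(S)$ with $h^0(L\otimes\eta)\ge r+1$ is nonempty of dimension $\ge\min\{q,\rho(L,r)\}$, except possibly when $r=0$ and either $L^2=1$ or $(q,L^2)$ lies in an explicit finite set. The bundle $L$ need not be effective, and $S$ may have irrational pencils.

We also show that, in the setting of the original existence theorem for curves on surfaces, the Brill-Noether locus is the whole of $\Pic^0(S)$ unless $r=0$ and $\rho=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth curve $B$ of genus $g$, special line bundles exist for numerical reasons. By the theorem of Kempf and Kleiman--Laksov, the locus $W^r_d(B)$ of line bundles of degree $d$ with at least $r+1$ sections is nonempty as soon as $\rho(g,r,d)=g-(r+1)(g-d+r)\ge 0$ (see \cite{ACGH}). Ghione \cite{Gh} extended this to the twists of a fixed vector bundle.

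A counterpart for surfaces was found by Mendes Lopes, Pardini and Pirola \cite{MPP}. For a line bundle $L$ on a surface $S$ of irregularity $q$, set
\begin{gather*}
W^r(L,S):=\{\eta\in\Pic^0(S)\ |\ h^0(L\otimes \eta)\ge r+1\},\\
\rho(L,r):=q-(r+1)\Big(\frac{L(K_S-L)}{2}+r+1\Big).
\end{gather*}
Their main result \cite[Thm.~6.2]{MPP} says that, if $\rho(L,r)\ge1$, then $W^r(L,S)$ is nonempty of dimension $\ge\min\{q,\rho(L,r)\}$ under three assumptions:
\begin{itemize}
\item[(a)] $L=\OO_S(C)$, with $C$ reduced and every component of $C$ of positive self-intersection;
\item[(b)] $q>1$ and $S$ has no irrational pencil of genus $>1$;
\item[(c)] if $\rho(L,r)=1$, the locus $V^1(S)=\{\eta\ |\ h^1(\eta)>0\}$ does not generate $\Pic^0(S)$.
\end{itemize}
Their proof restricts to $C$, so effectivity is essential to it, and they ask whether $C$ can be replaced by an ample line bundle. The later papers \cite{MPP2} and \cite{CP} give criteria for a section to deform along $\Pic^0(S)$, so they too start from a given section.

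Our main result (Theorem \ref{thm:main}) answers this question outside a small range. \emph{Let $S$ be any surface of maximal Albanese dimension and let $L$ be nef and big with $\rho(L,r)\ge1$. If $r=0$, assume that}
\begin{equation}\label{eq:star}\tag{$*$}
L^2\ge 9,\quad\text{or}\quad L^2\ge 3\text{ and }q\ge 11,\quad\text{or}\quad L^2=2\text{ and }q\ge168 .
\end{equation}
\emph{Then $W^r(L,S)$ is nonempty of dimension $\ge\min\{q,\rho(L,r)\}$.}

For $r\ge1$ no restriction is left, and the lower bound improves to $\min\{q,\rho(L,r)+(r+1)\chi(\OO_S)\}$. If $r\ge1$ and $S$ is of general type, then $\rho(L,r)\ge0$ is enough, and with one exception it forces $W^r(L,S)=\Pic^0(S)$ (Corollary \ref{cor:all}).

For effective divisors we obtain results with no assumption on $L^2$. If $\rho(L,0)\ge2$ and $L$ is nef, big and numerically equivalent to an effective divisor, then \emph{every} component of $W^r(L,S)$ has dimension $\ge\min\{q,\rho(L,r)\}$. For the curves in (a), assumptions (b) and (c) can be replaced by maximal Albanese dimension (Theorem \ref{thm:eff} and Remark \ref{rem:compare}). If instead (b) is kept, the conclusion becomes much stronger: $W^r(C,S)=\Pic^0(S)$, unless $r=0$ and $\rho(C,0)=1$.

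The obstacle to an existence theorem on a surface is the group $H^2(L\otimes\eta)$. We show that, apart from some fibred surfaces that can be treated directly, it vanishes for $\eta$ outside a set of codimension $2$ (\S\ref{sec:residual}). Otherwise $K_S-L$ moves in a large family, and the index theorem makes $K_SL$ small. This contradicts a lower bound for $K_SL$ in terms of $q$ and the Seshadri constant of $L$, proved in \S\ref{sec:degree}.

We have not been able to remove \eqref{eq:star}. The missing case $L^2=1$ would imply Fujita's conjecture on the sectional genus for these line bundles. We discuss this in \S\ref{sec:examples}, together with examples showing that the other assumptions are needed.

\bigskip
{\bf Notation and conventions.} Throughout, $S$ is a smooth complex projective surface of maximal Albanese dimension. We write $K=K_S$, $q=q(S)\ge2$, $p_g=h^0(K)>0$ and $\chi=\chi(\OO_S)\ge0$. Line bundles are written additively, and $\equiv$ is numerical equivalence. For $L\in\Pic(S)$ we set $k=k(L):=L(K-L)/2$, so that
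$$\chi(L)=\chi-k,\qquad \rho(L,r)=q-(r+1)(k+r+1).$$
We abbreviate $W^r(L):=W^r(L,S)$, $W(L):=W^0(L)$ and $\rho(L):=\rho(L,0)=q-1-k$.

A \emph{fibration} is a morphism $f\colon S\to B$ with connected fibres onto a smooth curve. We denote by $F$ a general fibre, by $g$ its genus and by $b$ the genus of $B$. If $b>0$, then $f$ is an \emph{irrational pencil of genus $b$}.

\section{Preliminaries on irregular surfaces}

This section contains the known results that we use, and three simple consequences of them.

\subsection{Fibrations}
The following facts can be found in \cite{Be1}. For the last assertion of (iii) see also \cite{Xi}.

\begin{thm}\label{thm:fib}
For a fibration $f\colon S\to B$ one has:
\begin{enumerate}
\item $q\le b+g$, and if $g\ge2$ and equality holds, then $f$ is birational to the projection $B\times F\to B$;
\item $\chi\ge(b-1)(g-1)$;
\item if $g\ge2$, the relative canonical class of the relatively minimal model $S_0\to B$ is nef, and its square is $0$ only if $S_0\to B$ is a fibre bundle.
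\end{enumerate}
\end{thm}

If $S$ has no irrational pencil of genus $>1$, the Castelnuovo--de Franchis inequality gives $\chi\ge q-2$. If $S$ is of general type, then $\chi\ge\max\{1,q-3\}$, and $\chi=q-3$ only if $S$ is birational to a product of curves of genera $2$ and $q-2$ \cite{Be1}.

\begin{lem}\label{lem:fib}
Let $f$ be a fibration with $g\ge2$, let $\pi\colon S\to S_0$ be its relatively minimal model, and let $\omega:=\pi^*K_{S_0/B}$. If $L$ is nef and big and $d:=LF$, then
$$KL\ge 2d(b-1)+\frac{(g-1)L^2}{d}+\frac{d\,\omega^2}{4g-4}.$$
If equality holds, then $L$ is a pull back from $S_0$ and is numerically a linear combination of $\omega$ and $F$.
\end{lem}
\begin{proof}
We have $KL\ge 2d(b-1)+L\omega$, with equality only if $L$ has degree $0$ on all $\pi$-exceptional curves. The class $N=(2g-2)L-d\omega$ satisfies $NF=0$. By the index theorem $N^2\le0$, with equality only if $N$ is proportional to $F$. Expanding $N^2\le 0$ gives the required bound for $L\omega$.
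\end{proof}

\subsection{Generic vanishing}
We call a subset of $\Pic^0(S)$ \emph{thin} if it is contained in a finite union of points and of translates of tori $f^*\Pic^0(B)$, where the $f\colon S\to B$ are irrational pencils. These tori are proper, since $S$ has maximal Albanese dimension.

\begin{thm}[\cite{GL1}, \cite{GL2}, \cite{Be2}]\label{thm:GV}
If $\tau\in\Pic(S)$ is numerically trivial, then $V^1_\tau:=\{\eta\in\Pic^0(S)\ |\ h^1(\tau+\eta)>0\}$ is thin.
\end{thm}

For $\tau=0$ this set is $V^1(S)$. It contains $0$, so $h^2(\eta)=\chi$ for all $\eta\notin V^1(S)$.

\subsection{Moving curves}

\begin{lem}\label{lem:moving}
Let $D$ be a general member of an irreducible family of dimension $n\ge1$ of effective divisors on $S$. Then there is a nef divisor $0<P\le D$ such that either $P\equiv eF$, with $F$ the fibre of a fibration and $e\ge n$, or $P^2\ge\max\{1,2n-2\}$.
\end{lem}
\begin{proof}
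After a generically finite base change, the components of $D$ vary in families. Let $P_1,\dots,P_e$ be the distinct components that move, and let $n_i\ge1$ be the dimensions of their families, so that $\sum n_i\ge n$. Each $P_i$ is nef, hence $0\le P_i^2\le 2p_a(P_i)-2$. Since $h^0(\OO_{P_i}(P_i))\ge n_i$, Clifford's theorem gives $P_i^2\ge2n_i-2$.

Set $P:=\sum P_i$. If $P^2=0$, then all $n_i=1$ and the $P_i$ are fibres of one fibration. Otherwise $P$ is nef and big, hence connected, and $P^2\ge\sum(2n_i-2)+2(e-1)\ge2n-2$.
\end{proof}

For $L$ nef and big, let $\eps(L):=\inf_{D\ni x} LD/\mult_xD$ be its Seshadri constant at a very general point $x$. Let $d(L)$ be the minimum of $LF$ over all fibrations of $S$, with $d(L)=\infty$ if there is none. Parts (i) and (ii) of the next lemma are from \cite{EL} and \cite{KSS}.

\begin{lem}\label{lem:seshadri}
Let $L$ be a nef and big line bundle. Then:
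\begin{enumerate}
\item $\eps(L)\ge1$;
\item $\eps(L)\ge\min\{d(L),\sqrt{7L^2/8}\}$;
\item if $L^2=2$ and $d(L)\ge2$, then $\eps(L)\ge4/3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D$ be an irreducible curve with multiplicity $m\ge1$ at $x$. The pair $(D,x)$ moves in a family whose marked points are dense in $S$. If $m=1$, then either $D$ is a fibre of a fibration, or $D^2\ge1$ and $LD\ge\sqrt{L^2}$.

If $m\ge2$, then by \cite[Thm.~A]{KSS} the number $D^2-m(m-1)$ is at least the gonality of the normalization of a general curve in the family. This is $\ge2$, since $S$ is not uniruled. Hence $(LD)^2\ge(m^2-m+2)L^2$. Since $LD$ is an integer, the three claims follow from $m^2-m+2>(m-1)^2$, from $m^2-m+2\ge\frac78m^2$, and from $18(m^2-m+2)>(4m-1)^2$, respectively.
\end{proof}

\section{The Brill-Noether loci of effective divisors}\label{sec:eff}

Here we treat nef and big effective divisors, which may be nonreduced and may have components of any self-intersection. In this generality the ampleness used in \cite[\S5]{MPP} fails (cf.\ \cite[Rem.~5.2]{MPP}). We use instead the Chern class computation of Kempf and Kleiman--Laksov.

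Recall that near $\eta\in\Pic^0(S)$ the cohomology of the twists of $L$ is computed by a complex of free modules
\begin{equation}\label{eq:complex}
0\to\cK^0\to\cK^1\to\cK^2\to0,\qquad \rk\cK^i=h^i(L+\eta).
\end{equation}

\begin{lem}\label{lem:local}
Every component of $W^r(L)$ through $\eta$ has codimension at most $\max\{0,(r+1)(k+r+1+h^2(L+\eta)-\chi)\}$.
\end{lem}
\begin{proof}
Write $h^i=h^i(L+\eta)$. Near $\eta$, the locus $W^r(L)$ is where an $h^1\times h^0$ matrix has rank $\le h^0-r-1$. Its expected codimension is $(r+1)(h^1-h^0+r+1)$, and $h^1-h^0=h^2-\chi+k$.
\end{proof}

\begin{lem}\label{lem:class}
Let $L$ be nef and big, let $C\equiv L$ be an effective divisor, and set $Z:=\{\eta\in\Pic^0(S)\ |\ h^0((L+\eta)|_C)>0\}$. If $\rho(L)\ge1$, then $\dim Z\ge1$. If $\rho(L)\ge2$, then $Z$ is not thin.
\end{lem}
\begin{proof}
We have $\chi(L|_C)=-k$, so $Z=\Pic^0(S)$ if $k<0$. Assume $k\ge0$, and write $\rho=\rho(L)\le q-1$.

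The cohomology of the sheaves $(L+\eta)|_C$ is computed by a map $\cE^0\to\cE^1$ of vector bundles on $\Pic^0(S)$. Let $\mathcal P$ be a normalized Poincar\'e bundle. Grothendieck--Riemann--Roch gives, in cohomology,
$$\ch(\cE^1-\cE^0)=k+\theta,\qquad \theta:=-\tfrac12{\pr_2}_*\big(c_1(\mathcal P)^2\cdot\pr_1^*L\big).$$
The class $\theta$ depends linearly on $L$. For an irreducible curve in place of $L$, it is the pull back of the theta class from the Jacobian of the normalization. Since $L$ is the sum of an ample and an effective $\Q$-divisor, $\theta$ is ample.

Outside $Z$ the quotient $\cE^1/\cE^0$ is a vector bundle of rank $k$. So the Chow class $c_{k+1}(\cE^1-\cE^0)$ is represented by a $\rho$-dimensional cycle $z$ supported on $Z$. Its cohomology class is $\theta^{k+1}/(k+1)!\ne0$, hence $\dim Z\ge\rho$.

Let $\rho\ge2$. The cup product $\bigwedge^2H^1(\OO_S)\to H^2(\OO_S)$ is nonzero. Composing it with a suitable linear form, we get a nonzero holomorphic $2$-form on $\Pic^0(S)$ that vanishes on all translates of all the tori $f^*\Pic^0(B)$. Let $\Psi\ne0$ be a holomorphic $\rho$-form divisible by it. If $Z$ were thin, we would have $\int_z\Psi\wedge\overline\Psi=0$. But $\int\theta^{q-\rho}\wedge\Psi\wedge\overline\Psi\ne0$, because $\theta$ is ample.
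\end{proof}

\begin{thm}\label{thm:eff}
Let $C$ be a nef and big effective divisor on $S$.
\begin{enumerate}
\item If $L\equiv C$ and $\rho(L)\ge2$, then $W(L)\ne\emptyset$, and for all $r\ge0$ every component of $W^r(L)$ has dimension $\ge\min\{q,\rho(L,r)\}$.
\item If $\rho(C)=1$ and no component of $C$ lies in a fibre of an irrational pencil, then $\dim W(C)\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $L=C$ in case (ii), and put $\tau:=L-C$. The sequence
\begin{equation}\label{eq:res}
0\to\tau+\eta\to L+\eta\to(L+\eta)|_C\to0
\end{equation}
shows that $Z\subseteq W(L)\cup V^1_\tau$.

(i) By Lemma \ref{lem:class} and Theorem \ref{thm:GV}, $W(L)$ is not thin, and in particular it is nonempty. So for any $\eta\in\Pic^0(S)$ there is $\xi\in W(L)$ with $\eta-\xi\notin V^1(S)$. As in the proof of \cite[Thm.~6.2]{MPP}, multiplying by a section of $L+\xi$ gives
$$h^2(L+\eta)=h^0(K-L-\eta)\le h^0(K+\xi-\eta)=\chi .$$
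Now apply Lemma \ref{lem:local}.

(ii) Suppose that $W(C)$ is finite. Lemma \ref{lem:local} at $\eta=0$ gives $h^0(K-C)\ge p_g-k$. Hence the restriction $H^0(K)\to H^0(K|_C)$ has rank $\le k=q-2$.

By Lemma \ref{lem:class}, $Z$ contains an irreducible curve $\Gamma$. It lies in $V^1(S)$, hence in a translate of $f^*\Pic^0(B)$ for some irrational pencil $f$. Let $\eta\in\Gamma$ be general, and let $s$ be the section defining $C$. Since $\eta\in Z\setminus W(C)$, by \eqref{eq:res} there is $0\ne v\in H^1(\eta)$ with $s\cup v=0$. By Hodge theory $v=\bar\beta$, with $\beta\in H^0(\Omega^1_S\otimes\eta^{-1})$.

The tangent line to $\Gamma$ at $\eta$ is spanned by $\overline{f^*\omega_0}$ for some $\omega_0\in H^0(K_B)$. Since $h^1$ is constant on $\Gamma$ near $\eta$, cup product with this vector vanishes on $H^1(\eta)$ (cf.\ \cite[\S1]{GL1}). Thus $\beta\wedge f^*\omega_0=0$.

Wedge product gives a bilinear map
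$$H^0(K_B)\times\big(H^0(\Omega^1_S)/f^*H^0(K_B)\big)\to H^0(K|_C)$$
whose image spans a space of dimension $\le q-2<b+(q-b)-1$. By the Hopf lemma \cite[Lemma 4.1]{MPP}, there are $\omega_1\ne0$ and $\alpha\notin f^*H^0(K_B)$ such that the nonzero form $f^*\omega_1\wedge\alpha$ is divisible by $s$.

We can write $\beta=\phi\, f^*\omega_1$, where $\phi$ is a rational section of $\eta^{-1}$ whose poles lie in fibres of $f$. By the assumption on $C$, the nonzero form $t:=\beta\wedge\alpha$ is also divisible by $s$. So $t\cup v=0$ in $H^1(K)$. As in \cite[Prop.~3.4]{MPP}, this gives $\int_St\wedge\bar t=\int_S t\wedge\bar\beta\wedge\bar\alpha=0$, a contradiction.
\end{proof}

Without pencils of genus $>1$, the Petri map of \cite{MPP} gives more.

\begin{thm}\label{thm:nopencil}
Assume that $S$ has no irrational pencil of genus $>1$. Let $L$ be nef, big and numerically equivalent to an effective divisor. If $\rho(L)\ge2$, then
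$$h^0(L+\eta)\ge\chi(L)\ge\rho(L)-1\quad\text{for every }\eta\in\Pic^0(S).$$
\end{thm}
\begin{proof}
The second inequality is $\chi\ge q-2$. By Riemann--Roch and semicontinuity, the first one holds if $W(K-L)\ne\Pic^0(S)$. So assume $W(K-L)=\Pic^0(S)$, and let $w:=\dim W(L)$. By Theorem \ref{thm:eff}, $w\ge2$.

Suppose $w=q$, and let $h,h'>0$ be the generic values of $h^0(L+\eta)$ and $h^0(K-L+\eta)$. The corresponding families of divisors have dimensions $q+h-1$ and $q+h'-1$. Addition of divisors has finite fibres, and the systems $|K+\xi|$ with $\xi$ general form a family of dimension $q+\chi-1$. Hence $\chi\ge q-1+h+h'\ge q-1+\chi(L)$. This says $k\ge q-1$, against $\rho(L)\ge2$.

Suppose $w<q$. Twisting $L$, we may assume that $0$ is a general point of a $w$-dimensional component of $W(L)$. Let $h^0(L)=r+1$. Then the tangent space to $W^r(L)$ at $0$ has dimension $\ge w$, and $h^0(K-L)>0$. In this situation \cite[Prop.~4.9]{MPP} gives $p_g-h^0(K-L)\ge q-2+w+r$, so $h^2(L)\le\chi+1-w$. Lemma \ref{lem:local} applied to $W(L)$ now gives $q-w\le k+2-w$, again contradicting $\rho(L)\ge2$.
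\end{proof}

\section{A lower bound for the canonical degree}\label{sec:degree}

In this section we prove the estimate that takes the place of effectivity. The idea of twisting by a Poincar\'e class and measuring vanishing along the diagonal goes back to the work of Mumford \cite{Mum} and Vojta \cite{Vo} on products of curves. Comparisons between average vanishing orders and Seshadri constants appear in \cite{MR}.

For $L$ nef, let $\nu(L)$ be the minimum of $KL/2$ and of the numbers $c_1(\mathcal Q)L$, where $\mathcal Q$ ranges over the torsion free rank one quotients of $\Omega^1_S$. Since $\Omega^1_S$ is generically generated by global sections, $c_1(\mathcal Q)$ is effective. Hence $\nu(L+H)\ge\nu(L)\ge0$ for every nef $H$.

\begin{prop}\label{prop:degree}
Let $L$ be nef and big, and let $0<\eps\le\eps(L)$. Then
$$KL\ge\frac32\,\eps\,(q-2)+\nu(L)\Big(1-\frac{\eps^2}{L^2}\Big)\ge\frac32\,\eps\,(q-2).$$
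\end{prop}
\begin{proof}
The second inequality holds because $\eps(L)^2\le L^2$. For the first we may take $\eps$ rational, add to $L$ a small ample $\Q$-divisor, and rescale $L$ and $\eps$ together. So we assume that $L$ is ample, that $\eps$ is an integer, and that $H:=L-\eps E$ is ample on the blow up of $S$ at $x$, where $E$ is the exceptional curve. The last condition then holds for all $x$ in a nonempty Zariski open set $U$. Put
$$\mu:=L^2/\eps>\eps,\qquad n_2:=\nu(L),\qquad n_1:=KL-n_2\ge n_2\ge0.$$

Let $T\in|cL|$ be a general curve, with $c$ large. It is smooth and meets $U$. If $n_1=n_2$, then $\Omega^1_S$ is $L$-semistable, so $\Omega^1_S|_T$ is semistable by \cite{MeR}, and so are its symmetric powers. If $n_1>n_2$, then $\Omega^1_S|_T$ is an extension of line bundles of degrees $cn_1$ and $cn_2$. In both cases a subsheaf of rank $e$ of $\Sym^j\Omega^1_S|_T$ has degree at most
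\begin{equation}\label{eq:sym}
c\sum_{i=0}^{e-1}\big((j-i)n_1+in_2\big)=c\Big(n_1je-(n_1-n_2)\frac{e(e-1)}2\Big).
\end{equation}

\smallskip
\emph{Step 1: a divisor on $T\times S$.} Choose a basis $\omega_1,\dots,\omega_q$ of $H^0(\Omega^1_S)$ with $\sqrt{-1}\int_S\omega_i\wedge\bar\omega_j\wedge c_1(L)=\delta_{ij}$, and consider on $S\times S$ the $(1,1)$-class
$$\gamma:=-\sqrt{-1}\sum_i\big(\pr_1^*\omega_i\wedge\pr_2^*\bar\omega_i-\pr_1^*\bar\omega_i\wedge\pr_2^*\omega_i\big).$$
Up to sign, $\gamma\in H^1\otimes H^1$ is the inverse of the symplectic form defined by $L$ on $H^1(S,\Q)$. So it is the class of a $\Q$-divisor. Restrict it to $T\times S$, and let $\Delta\subset T\times S$ be the graph of the inclusion. A direct computation gives $\gamma\Delta=-2cq$ and $\gamma^2\pr_2^*L=-2cq$, while $\gamma^3=\gamma(\pr_2^*L)^2=0$ by K\"unneth type. Therefore $D:=\pr_2^*L+\frac{L^2}2\gamma$ satisfies
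$$D^3=-\tfrac32cq(L^2)^2,\qquad D\Delta=-c(q-1)L^2,\qquad D|_{\{x\}\times S}\equiv L .$$

Let $m$ be large and divisible, and set $\cE_j:={\pr_1}_*\big(\mathcal I_\Delta^j(mD)\big)$. Below, the implied constants are independent of $m$ and $j$. Since $D$ is relatively ample, Riemann--Roch gives
$$\rk\cE_0=\tfrac12L^2m^2+O(m),\qquad \deg\cE_0=-\tfrac14cq(L^2)^2m^3+O(m^2).$$
The conormal bundle of $\Delta$ is $\Omega^1_S|_T$, so $\cE_j/\cE_{j+1}$ is a subsheaf of $\Sym^j\Omega^1_S|_T\otimes\OO_\Delta(mD)$. Let $e_j\le j+1$ be its rank. We add up the bounds \eqref{eq:sym}, noting that the twist by $\OO_\Delta(mD)$ contributes $-\frac12c(q-1)(L^2)^2m^3+O(m^2)$ in total. The result is
\begin{equation}\label{eq:lower}
\frac{q-2}4(L^2)^2m^3\le\sum_j\Big(n_1je_j-\frac{n_1-n_2}2e_j^2\Big)+O(m^2).
\end{equation}

\smallskip
\emph{Step 2: the ranks.} Let $\varphi(t):=t$ on $[0,\eps]$ and $\varphi(t):=\eps(\mu-t)/(\mu-\eps)$ on $[\eps,\mu]$. We claim that $\cE_j=0$ for $j>\mu m$, and that
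\begin{equation}\label{eq:tail}
\rk\cE_j\le m^2\int_{j/m}^\mu\varphi(t)\,dt+O(m)\qquad\text{for }0\le j\le\mu m .
\end{equation}
Fix $x\in T\cap U$. By semicontinuity $\rk\cE_j\le h^0(N)$ for a line bundle $N\equiv mL-jE$ on the blow up at $x$. We have $NH=\eps(\mu m-j)$ and $H^2=\eps(\mu-\eps)$. So $h^0(N)=0$ for $j>\mu m$. For $j\le\mu m$, restricting repeatedly to a fixed smooth curve $\Gamma\in|aH|$ gives
$$h^0(N)\le\sum_{i\ge0}\max\{0,(N-i\Gamma)\Gamma+1\}\le\frac{(NH)^2}{2H^2}+O(m).$$
This is \eqref{eq:tail} for $j\ge\eps m$. For smaller $j$ the claim follows from the case $j=\eps m$ and from $e_i\le i+1$.

\smallskip
\emph{Step 3: conclusion.} The function $\psi(t):=n_1t-(n_1-n_2)\varphi(t)$ vanishes at $0$, and it is nondecreasing because $n_1\ge n_2\ge0$. Summation by parts and \eqref{eq:tail} give
$$\sum_j\psi\big(\tfrac jm\big)e_j=\sum_{j\ge1}\Big(\psi\big(\tfrac jm\big)-\psi\big(\tfrac{j-1}m\big)\Big)\rk\cE_j\le m^2\int_0^\mu\psi\varphi\,dt+O(m),$$
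where $j\le\mu m$ in both sums. Since $e_j^2\ge2m\varphi(j/m)e_j-m^2\varphi(j/m)^2$, the sum in \eqref{eq:lower} is, up to $O(m^2)$, at most
\begin{align*}
m^3\int_0^\mu\Big(\psi\varphi+\frac{n_1-n_2}2\varphi^2\Big)dt&=m^3\int_0^\mu\Big(n_1t\varphi-\frac{n_1-n_2}2\varphi^2\Big)dt\\
&=\frac{L^2}6(n_1\mu+n_2\eps)\,m^3.
\end{align*}
Letting $m\to\infty$ we get $n_1\mu+n_2\eps\ge\frac32(q-2)L^2$. Dividing by $\mu$ gives the statement.
\end{proof}

\section{The residual line bundle}\label{sec:residual}

Our aim here is to bound the dimension of $W(K-L)$. Fibrations with $LF=1$ are an exception to the bound, so we first exhibit the required divisors on them directly.

\begin{lem}\label{lem:degone}
Let $L$ be nef and big with $L^2\ge2$ and $\rho(L)\ge1$. If $S$ has a fibration with $g\ge2$ and $LF=1$, then $\dim W(L)\ge1$.
\end{lem}
\begin{proof}
It suffices to show that $b\ge1$ and that $L-F$ is algebraically equivalent to an effective divisor. We use the notation of Lemma \ref{lem:fib}, which gives
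\begin{equation}\label{eq:degone}
2q-4\ge2k\ge2b-2+(g-2)L^2+\frac{\omega^2}{4g-4}\ge2(b+g)-6 .
\end{equation}
Hence $q=b+g$ or $q=b+g-1$. Write $L=\pi^*L_0-\sum m_iE_i$, where the $E_i$ are the total transforms of the exceptional curves and $m_i=LE_i\ge0$.

Suppose $q=b+g$. Then $S_0=B\times F$, and $b\ge1$ because $S$ is not ruled. Up to algebraic equivalence $L_0=\Sigma+eF+\delta$, where $\Sigma=B\times\{p\}$, $e=L\pi^*\Sigma\ge1$, and $\delta$ is orthogonal to $\Sigma$ and $F$. One computes
$$k=q-3+(g-2)(e-1)-\frac{\delta^2}2+\sum_i\frac{m_i(m_i+1)}2 .$$
The integer $-\delta^2/2\ge0$ is the degree of the theta divisor under the map $B\to\Pic^1(F)$ defined by $L_0$. It is not $1$, since a curve of degree $1$ would be an elliptic factor of the principally polarized Jacobian of $F$. As $k\le q-2$, we get $\delta=0$ and $\sum m_i\le1$. If some $m_i=1$, choose $\Sigma$ through the point $\pi(E_i)$. In either case $\pi^*\Sigma-\sum m_iE_i$ is effective, and we are done.

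Suppose $q=b+g-1$. Then equality holds throughout \eqref{eq:degone}. So $\omega^2=0$, $L=\pi^*L_0$, and $L$ is numerically a combination of $\omega$ and $F$. By Theorem \ref{thm:fib}, $S_0=(B'\times F)/G$, where $G\subseteq\Aut(F)$ and $B'\to B$ is an \'etale $G$-cover. The curve $F/G$ has genus $q-b=g-1$. By the Hurwitz formula, and because an abelian cover cannot have exactly one branch point, $G$ has order $2$. Moreover, either $g=2$ and $G$ has two fixed points, or $g=3$ and $G$ acts freely.

The pull back of $L_0$ to $B'\times F$ is numerically a combination of the two fibres. So it has the form $L'\boxtimes L''$, with $L''$ of degree $1$ and $G$-invariant. Since $G$ is cyclic, $L''$ is represented by an invariant divisor. Its degree is odd, so $g=2$ and $L''=p+\xi$, with $p$ a fixed point and $\xi$ pulled back from $\Pic^0(F/G)$.

Let $\Sigma\subset S_0$ be the section defined by $p$; it has $\Sigma^2=0$. Regard $\xi$ as an element of $\Pic^0(S_0)$ via $S_0\to F/G$. Then $L_0-\Sigma-\xi$ is trivial on all fibres, so it is the pull back of a line bundle of degree $L^2/2\ge1$ on $B$. Finally $b=q-1\ge1$.
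\end{proof}

\begin{prop}\label{prop:residual}
Let $L$ be nef and big with $\rho(L)\ge1$. Assume one of the following:
\begin{itemize}
\item[(A)] $2k<q-2$;
\item[(B)] \eqref{eq:star} holds and $S$ has no fibration with $g\ge2$ and $LF=1$.
\end{itemize}
Then $W(K-L)$ is empty or has codimension $\ge2$ in $\Pic^0(S)$.
\end{prop}
\begin{proof}
Put $u:=q-2$, so that $k\le u$, and suppose $\dim W(K-L)\ge q-1$. Then $K$ is big, so every fibration of $S$ has $g\ge2$. Lemma \ref{lem:moving} with $n=q-1$ gives a nef divisor $P$ such that $K-L-P$ is numerically equivalent to an effective divisor. In particular $0<LP\le2k\le2u$.

If $P\equiv eF$ with $e\ge u+1$, then $2k>u$ and $LF=1$, which contradicts both (A) and (B). So $P^2\ge2u>0$, and the index theorem gives $L^2\le2k^2/u\le2u$. Together with Proposition \ref{prop:degree} we have
\begin{equation}\label{eq:key}
\tfrac32\,\eps(L)\,u\le KL=L^2+2k,\qquad L^2\le 2k^2/u\le2u .
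\end{equation}
In case (A) we have $L^2+2k<\frac32u$, against $\eps(L)\ge1$. So we are in case (B), and $d(L)\ge2$.

\smallskip
\emph{Case $L^2\ge9$.} By \eqref{eq:key}, $q\ge7$ and $\eps(L)\le8/3<\sqrt{63/8}$. By Lemma \ref{lem:seshadri} there is a fibration with $LF=2$. We have $2g-4=(K-L)F\ge PF>0$, so $g\ge3$. Lemma \ref{lem:fib} gives
$$2q-4\ge2k\ge4(b-1)+\frac{g-3}2L^2\ge4(b+g)-16\ge4q-16 .$$
Hence $q\le6$, a contradiction.

\smallskip
\emph{Case $3\le L^2\le8$ and $q\ge11$.} By Lemma \ref{lem:seshadri}, $\eps(L)$ is at least $8/5$, $9/5$ or $2$, according as $L^2=3$, $L^2=4$ or $L^2\ge5$. By \eqref{eq:key}, $L^2\ge(\frac32\eps(L)-2)u$. Since $u\ge9$, the right hand side is at least $3.6$, $6.3$ or $9$, respectively. This is impossible.

\smallskip
\emph{Case $L^2=2$ and $q\ge168$.} By Lemma \ref{lem:seshadri} we may take $\eps=4/3$ in Proposition \ref{prop:degree}, and we get $2u+2\ge KL\ge2u+\nu(L)/9$. So $\nu(L)\le18<KL/2$, and there is an exact sequence
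$$0\to N\to\Omega^1_S\to Q\otimes\mathcal I\to0,$$
with $N$ and $Q$ line bundles, $\mathcal I$ an ideal of finite colength, and $LQ\le18$. If $n:=\dim|Q|$ is positive, Lemma \ref{lem:moving} and the index theorem give $2n\le18$ or $2(2n-2)\le18^2$. Thus $h^0(Q)\le83$ and $h^0(N)\ge q-83$.

By the Castelnuovo--de Franchis theorem, $S$ has a pencil of genus $b\ge q-83$. Since $LF\ge2$, Lemma \ref{lem:fib} gives $2q-2\ge KL\ge4(q-84)$. Hence $q\le167$, a contradiction.
\end{proof}

\section{Brill-Noether theory for nef and big line bundles}\label{sec:main}

We can now prove the existence theorem. On surfaces with irrational pencils we push $L$ forward to the base and use the following result.

\begin{thm}[Ghione \cite{Gh}; see also {\cite[\S7.2]{La}}]\label{thm:ghione}
Let $\cV\ne0$ be a vector bundle on a smooth curve $B$ of genus $b$, and let $c$ be an integer with $0\le c\le b$ and $(r+1)(r+1-\chi(\cV))\le c$. Then $\{\xi\in\Pic^0(B)\ |\ h^0(\cV\otimes\xi)\ge r+1\}$ is nonempty of codimension $\le c$.
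\end{thm}

\begin{thm}\label{thm:main}
Let $S$ be a surface of maximal Albanese dimension, let $L$ be a nef and big line bundle on $S$, let $r\ge0$, and set $\rho:=\rho(L,r)$.
\begin{enumerate}
\item Let $r\ge1$. If $\rho\ge1$, or if $\rho=0$ and $S$ is of general type, then $W^r(L,S)$ is nonempty of dimension $\ge\min\{q,\rho+(r+1)\chi(\OO_S)\}$.
\item Let $r=0$. If $\rho\ge1$ and \eqref{eq:star} holds, then $W^0(L,S)$ is nonempty of dimension $\ge\min\{q,\rho\}$.
\end{enumerate}
\end{thm}
\begin{proof}
In all cases $\rho\ge0$ and $\rho+r\chi\ge1$.

\smallskip
\emph{Step 1: reductions.} If $r\ge1$, then $k\le q/(r+1)-r-1\le q/2-2$. So $\rho(L)\ge1$, and condition (A) of Proposition \ref{prop:residual} holds. If $r=0$ and $S$ has a fibration with $g\ge2$ and $LF=1$, the result follows from Lemma \ref{lem:degone}, combined with Theorem \ref{thm:eff} (i) when $\rho\ge2$. We may therefore assume that (A) or (B) holds, so that $W(K-L)$ has codimension $\ge2$.

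Moreover, $S$ has no fibration with $b\ge2$, $g=2$ and $LF=1$. This is clear in case (B). In case (A), such a fibration would give $2k\ge2b-2\ge b\ge q-2$ by Lemma \ref{lem:fib}.

For general $\eta$ we have $h^2(L+\eta)=0$. Hence $h^0(L+\eta)\ge\chi(L)$ for all $\eta$, and $W^r(L)=\Pic^0(S)$ if $\chi(L)\ge r+1$. So we assume $\chi(L)\le r$ and set
$$c:=(r+1)(r+1-\chi(L))=q-\rho-(r+1)\chi\ \ge\ r+1.$$

\smallskip
\emph{Step 2: $S$ has a fibration with $b\ge2$ and $LF\ge g$.} Let $\eta$ be general. The vector bundle $\cV:=f_*(L+\eta)$ is nonzero, by Riemann--Roch on $F$. Since $h^1(R^1f_*(L+\eta))=h^2(L+\eta)=0$, the Leray spectral sequence gives $\chi(\cV)\ge\chi(L)$.

By Theorem \ref{thm:fib}, $q\le b+g\le b+\chi+1$. Therefore $c\le b+1-\rho-r\chi\le b$. By Theorem \ref{thm:ghione}, $W^r(L)$ meets the general coset $\eta+f^*\Pic^0(B)$ in a nonempty set of codimension $\le c$. So $\dim W^r(L)\ge q-c=\rho+(r+1)\chi$.

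\smallskip
\emph{Step 3: $S$ has no such fibration.} By Step 1, every fibration with $b\ge2$ now has $g\ge3$. We claim that $\chi\ge q-2$. If there is no fibration with $b\ge2$, this is the Castelnuovo--de Franchis inequality. Otherwise
$$\chi\ge(b-1)(g-1)=(b-2)(g-2)+b+g-3,$$
which proves the claim if $q<b+g$. If $q=b+g$, then $S$ is birational to $B\times F$. The projection to $F$ shows that $b\ge3$, and the claim follows again.

Thus $r+1\le c\le2-\rho-r\chi\le1$. This forces $r=0$, $\rho=1$, $\chi=q-2$ and $\chi(L)=0$. It remains to show that $\dim W(L)\ge1$, and we may assume $W(L)\ne\Pic^0(S)$. Then $L+\eta$ has no cohomology for general $\eta$. Consider the dual of \eqref{eq:complex}:
$$0\to(\cK^2)^\vee\to(\cK^1)^\vee\to(\cK^0)^\vee .$$
It is generically exact, and its first map drops rank only on $-W(K-L)$, which has codimension $\ge2$. By the Buchsbaum--Eisenbud criterion \cite[Thm.~20.9]{Ei}, it is a free resolution of the cokernel of its last map. The support of this cokernel is $W(L)$. So every component of $W(L)$ has codimension $\le2$.

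If $W(L)$ were empty, these complexes would be split exact everywhere, and no twist of $L$ would have any cohomology. Since the Fourier--Mukai transform is an equivalence \cite{Muk}, we would get $Ra_*L=0$, where $a$ is the Albanese map. This is false, because $a$ is generically finite onto its image. Hence $W(L)$ is nonempty of dimension $\ge q-2$, which suffices for $q\ge3$.

If $q=2$, then $\chi=0$ and $S$ is not of general type. So $W(K-L)=\emptyset$, and Lemma \ref{lem:local} shows that $W(L)$ has codimension $\le1$.
\end{proof}

\begin{cor}\label{cor:all}
Let $L$ be nef and big, and set $\rho:=\rho(L,r)$.
\begin{enumerate}
\item If $S$ is of general type, $r\ge1$ and $\rho\ge0$, then $W^r(L)=\Pic^0(S)$, except possibly when $r=1$, $\rho=0$ and $S$ is birational to a product of two curves of genus $2$.
\item Assume that $S$ has no irrational pencil of genus $>1$ and that $\rho\ge1$. If $r=0$, assume also that $\rho\ge2$, and that either \eqref{eq:star} holds or $L$ is numerically equivalent to an effective divisor. Then $W^r(L)=\Pic^0(S)$.
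\end{enumerate}
\end{cor}
\begin{proof}
Let $r\ge1$, and put $j:=k+r+1=(q-\rho)/(r+1)$. By Theorem \ref{thm:main} (i), it suffices to have $j\le\chi$.

In case (i), $j\le\lfloor q/2\rfloor$ and $\chi\ge\max\{1,q-3\}$. So $j>\chi$ only if $q=4$, $\chi=1$ and $j=2$, which is the stated exception. In case (ii), $j\le\lfloor(q-1)/2\rfloor\le q-2\le\chi$.

For $r=0$, combine Theorems \ref{thm:main} (ii) and \ref{thm:nopencil}.
\end{proof}

\begin{rem}\label{rem:compare}
Let $C$ be a curve, not necessarily reduced, all of whose components have positive self-intersection. Theorems \ref{thm:eff} and \ref{thm:main} (i) show that $\dim W^r(C)\ge\min\{q,\rho(C,r)\}$ whenever $\rho(C,r)\ge1$, on every surface of maximal Albanese dimension. The only part of \cite[Thm.~6.2]{MPP} that we do not recover concerns $\rho(C)=1$: there, under an extra assumption, a positive dimensional component of $W(C)$ is shown to pass through the origin.
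\end{rem}

\section{Examples and open questions}\label{sec:examples}

The examples below test the assumptions and the bounds of our results. We end with the case that remains open.

\begin{ex}[Products with an elliptic curve]
Let $S=E\times B$, with $E$ elliptic and $B$ a general curve of genus $b$. Let $L$ be the exterior product of line bundles of degrees $1$ and $d>0$. Then $\chi=0$, $\rho(L,r)=\rho(b,r,d)+1$ and $W^r(L)\cong E\times W^r_d(B)$. So the dimension bounds of Theorem \ref{thm:main} are attained for every $r$.

For $(b,r,d)=(3,1,2)$ we have $\rho(L,1)=0$ and $W^1(L)=\emptyset$. So the assumption that $S$ be of general type when $\rho=0$ cannot be dropped.
\end{ex}

\begin{ex}[Proper Brill-Noether loci]
On a product of two curves of genus $2$ we have $\rho(K,1)=0$ and $\dim W^1(K)=2$. So the exception in Corollary \ref{cor:all} (i) occurs.

On a product of two curves of genus $\ge2$, the sum $C$ of the two fibres has $\rho(C)=2=\dim W(C)$. On the symmetric square of a curve of genus $\ge3$, a coordinate curve $C$ has $\rho(C)=1=\dim W(C)$ \cite[Ex.~8.1]{MPP}. So Corollary \ref{cor:all} (ii) needs both the assumption on pencils and, for $r=0$, the assumption $\rho\ge2$.
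\end{ex}

\begin{ex}[Bigness and Albanese dimension]
The nef bundle $L=\OO_S$ has $\rho(L)=q-1$, but $W(L)=\{0\}$.

On $\pp^1\times B$, with $B$ of genus $q\ge2$, let $L$ be the exterior product of line bundles of degrees $a>0$ and $q-1$. Then $L$ is ample and $\rho(L)=2q-2\ge q$, but $\dim W(L)=q-1$. So maximal Albanese dimension cannot be omitted.
\end{ex}

\begin{qst}
Does Theorem \ref{thm:main} (ii) hold without \eqref{eq:star}? Apart from finitely many pairs $(q,L^2)$, the question concerns $L^2=1$.

Fujita conjectured that the sectional genus $g(L)=1+L(K+L)/2$ is at least $q$. This is known for surfaces when $h^0(L)>0$ (see \cite{Fu}). If $L^2=1$ and $g(L)<q$, then $\rho(L)=q+1-g(L)\ge2$, and a positive answer would make a twist of $L$ effective, a contradiction. So a positive answer would prove Fujita's conjecture for $L^2=1$ on surfaces of maximal Albanese dimension. To our knowledge that case is open.
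\end{qst}

\end{document}
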